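\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Robust chaos in pulsed models of laser droplet generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time series analysis has indicated that laser droplet generation is deterministic, stationary and chaotic. We prove these properties for a general class of models of the process. In each model a pendant droplet gains a mass $\eps$ per laser period, oscillates in response to the pulses and detaches at a threshold, leaving a remnant that depends on the detachment velocity. The equations may be nonlinear and may have any finite number of variables. Under four open conditions, the dynamics is chaotic for every sufficiently small $\eps$, without periodic windows. One invariant measure describes almost all initial states in the operating region, and correlations between successive droplets decay exponentially. The largest Lyapunov exponent is given by an explicit asymptotic formula of order $\eps\ln(1/\eps)$, the second exponent is zero, and the remaining exponents and the divergence are negative. We also obtain a relation, free of adjustable parameters, between the largest exponent and the scatter in the number of pulses per droplet. The conditions are verified for a model with five variables, which drips periodically if the pulses are replaced by a steady supply.
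\end{abstract}

\maketitle

\textbf{A molten droplet hanging from a laser-heated wire is shaken by each pulse and grows a little in each period. Eventually one swing carries it over the threshold of detachment. Because the growth is slow, this swing only just clears the threshold, and the crossing velocity is proportional to the square root of the overshoot. The velocity affects how much metal stays on the wire, and the remnant in turn fixes the next overshoot. We show that this loop amplifies differences by a factor that grows without bound as the feeding slows down, while damping erases every other memory of the previous droplet. The outcome is chaos that can be proved, that survives changes of the model, and whose strength can be found by counting pulses.}

\section{Introduction}

Irregular motion in technical processes is usually classified through Lyapunov exponents and invariant measures estimated from data.\cite{er} Krese, Perc and Govekar\cite{kpg} did this for droplets melted from a nickel wire by periodic laser pulses. Their infrared signal passed tests of determinism and stationarity in five embedding dimensions. It gave $\lambda_1\approx3.2\,{\rm s^{-1}}$, $\lambda_2\approx0$ and a negative divergence, and they suggested modeling the process with at most five first-order equations. Later work found a transition to a second chaotic regime under an added detachment pulse,\cite{kpg2} and applied the 0--1 test.\cite{kg} Such evidence concerns finite records at particular settings. It does not tell us what produces the chaos, whether it persists in time and under changes of the parameters, or how the exponents depend on the feeding.

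Models of dripping go back to the variable-mass spring of Shaw,\cite{shaw} in which the detached mass depends on the velocity at breakup. This model has been explored numerically,\cite{sanchez} refined with fluid computations\cite{kf,cmr} and subjected to periodic forcing.\cite{kf2} Spring models are also used for molten metal, both in arc welding\cite{choi} and in laser droplet generation,\cite{jg} and droplet formation by a laser pulse has been simulated.\cite{kokalj} We know of no proof of chaos for a model of laser droplet generation. On the mathematical side, Nordmark\cite{nordmark} showed that grazing a threshold produces a square-root singularity. Banerjee, Yorke and Grebogi\cite{byg} called chaos without periodic windows robust, and found it in piecewise smooth maps. In those studies a parameter has to be set near or past a bifurcation. Here the growing mass brings the system to grazing by itself, once for every droplet.

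In this paper we prove that slowly fed, pulsed dripping is stationary and robustly chaotic, and we compute its largest exponent. We reduce the full equations, with exponentially small error, to the map $y\mapsto{\rm const}\pm K\sqrt y$ modulo one, slightly deformed, with $K\propto\eps^{-1/2}$. The reduction uses a discrete version of Fenichel's slow manifold.\cite{fenichel} To treat the exact map, including its error terms, we adapt the norms that Demers and Liverani\cite{dl} introduced for piecewise hyperbolic maps. Our map has an unbounded derivative and need not be invertible, so we prove the required estimates directly. All results concern models, and no new measurements or simulations are reported.

Section II describes the models and states the results. Section III contains the proofs, which treat the phase space, stationarity and the Lyapunov spectrum in turn. Section IV sums up and discusses the relation to experiment.

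\section{Model setup}

The state consists of the phase $t\in[0,T)$ of the laser clock, the droplet mass $m$, and a vector $z\in\mathbb R^d$ of further variables, such as elongations, velocities and temperatures. Finitely many switching times divide the period into intervals. On each closed interval, $z$ obeys a differential equation that is $C^\infty$ in $(t,m,z,\eps)$. At a switching time it may jump by a $C^\infty$ map. The mass supplied from the start of the period up to time $t$ is $\eps\mu(t)$, where $\mu$ rises from $0$ to $1$ and is smooth between switching times. Pulses of finite length, impulses and stepwise feeding are all covered.

The droplet detaches as soon as a smooth function $E(m,z)$ becomes nonnegative. The state is then reset by a smooth map of $(t,m,z)$, and we call the new mass the remnant. If detachment is ignored, one period acts as
\begin{equation}
S(m,z)=\big(m+\eps,\;G(m,z,\eps)\big).
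\end{equation}
Let $\mathcal E(t;m,z,\eps)$ be the value of $E$ at time $t$ of this period. Its supremum over the period, $H(m,z,\eps)$, is a continuous function. Our hypotheses involve only the \emph{frozen} system $\eps=0$, in which the laser fires but no wire is fed.

\begin{itemize}
\item[(H1)] \emph{Stable response.} For $m$ in a compact interval $M$, the map $G(m,\cdot,0)$ has a fixed point $Z(m)$, smooth in $m$, whose multipliers lie inside the unit circle.

\item[(H2)] \emph{Simple grazing.} The peak $P(m)=H(m,Z(m),0)$ vanishes at an interior point $m_c$ of $M$ and is negative for $m<m_c$. On the periodic orbit with mass $m_c$, the function $\mathcal E$ and its one-sided limits vanish at a single time $t_c$. This is not a switching time, and $\Omega=-\partial_t^2\mathcal E>0$ there. Consequently $H$ is smooth near this orbit, and we require $a=P'(m_c)>0$.

\item[(H3)] \emph{Recovery.} Resetting this grazing orbit at $t_c$ leaves a remnant $r_c<m_c$ in the interior of $M$. The ensuing frozen solution converges to the periodic response for the mass $r_c$, and the supremum of $E$ along it is negative.

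\item[(H4)] \emph{Dynamic remnant.} The remnant, evaluated along the grazing orbit, has a time derivative $\dot R\neq0$ at $t_c$.
\end{itemize}
These conditions persist under $C^2$-small changes of the equations and of the reset rule. For a mechanical threshold, (H4) holds when the remnant varies with the crossing velocity. We put
\begin{equation}
\Delta=m_c-r_c,\qquad \kappa=-\dot R\sqrt{2a/\Omega},\qquad K=|\kappa|/\sqrt\eps .
\end{equation}

Consider the states $(m,z)$ at $t=0$, with $m<m_c$ interior to $M$, whose frozen solutions converge to the periodic response and have $\sup E<0$. They form an open set $\mathcal U$. By (H3), this set contains the state $q_c$ reached at the end of the period in which the grazing orbit is reset. As the operating region we fix any compact $\mathcal K\subset\mathcal U$ that contains a neighborhood of $q_c$.

By Lyapunov exponents we mean the upper growth rates, per unit time, of the singular values of the linearized stroboscopic dynamics, together with the zero exponent of the clock. The divergence $\Lambda$ is the upper growth rate of volumes. Throughout, $c$ and $C$ are positive constants independent of $\eps$, whose values may change. The symbols $O$ and $o$ refer to $\eps\to0$ unless they involve a number of iterations.

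\begin{theorem}
Assume (H1)--(H4). There is $\eps_0>0$ such that, for every $0<\eps<\eps_0$, all solutions starting in $\mathcal K$ shed droplets forever and the following statements hold.

(a) The droplet-to-droplet map $F$ has a nonatomic invariant probability measure $\nu$ that gives the time averages for Lebesgue-almost every initial state in $\mathcal K$. Correlations of Lipschitz observables $n$ droplets apart decay at least as fast as $(C\eps^{1/4})^n$.

(b) Along every orbit that never touches the threshold tangentially, some tangent vector is stretched by at least $K/3$ per droplet. For almost every initial state the largest exponent exists as a limit and has one and the same value,
\begin{equation}
\lambda_1=\frac{\eps}{T\Delta}\left[\ln\frac{|\kappa|}{2\sqrt\eps}+\frac12+o(1)\right]>0 .
\label{lam}
\end{equation}
Moreover, for almost every initial state, $\lambda_2=0$, the other $d$ exponents are at most $-c$, and $\Lambda<0$.

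(c) Let $N$ be the number of laser periods between consecutive detachments, with mean $\bar N$ and standard deviation $\sigma_N$ under $\nu$. Then $\bar N=\Delta/\eps+O(K)$, $\sigma_N=(1+o(1))K/\sqrt{18}$, and
\begin{equation}
\lambda_1T\bar N=\ln\!\left(3\sqrt{{\rm e}/2}\;\sigma_N\right)+o(1).
\label{count}
\end{equation}
As $\eps\to0$, any fixed number of successive values of $(N-\bar N)/K$ converge in law to independent copies of $-{\rm sgn}(\kappa)(u-2/3)$, where $u$ has density $2u$ on $[0,1]$.
\end{theorem}

The simplest example has five variables: the clock, the mass, the elongation $x$, the velocity $v$ and the temperature $\Theta$. Between pulses,
\begin{equation}
\dot x=v,\qquad m\dot v=mg-kx-bv,\qquad m\dot\Theta=-h(\Theta-\Theta_0).
\label{model}
\end{equation}
At the start of each period, a pulse delivers the impulse $J$ and the heat $W$ (divided by the specific heat), and the wire advances:
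\begin{equation}
v\to v+J/m,\qquad \Theta\to\Theta+W/m,\qquad m\to m+\eps .
\label{pulse}
\end{equation}
We attribute $J$ to the laser, so it does not scale with $\eps$. When $x$ reaches $x_c$,
\begin{equation}
x\to x_0,\qquad m\to(1-\beta-\alpha v)\,m .
\label{reset}
\end{equation}
This rule combines a fixed detached fraction with the velocity-dependent term of Refs.~\onlinecite{shaw,sanchez}. We take $g,k,b,h,W,T,x_c,\alpha>0$ and $0<\beta<1$, and assume
\begin{equation}
|x_0-(1-\beta)x_c|<\beta x_c .
\label{recover}
\end{equation}
Inequality \eqref{recover} keeps the recoiling remnant away from the threshold.

\begin{corollary}
For all such constants and all sufficiently small $J>0$, the model \eqref{model}--\eqref{reset} satisfies (H1)--(H4), with $\kappa=-\alpha m_c\sqrt{2a\Omega}$. For each such $J$ and every sufficiently small $\eps$, its Lyapunov spectrum therefore has the signs $(+,0,-,-,-)$. Its divergence is
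\begin{equation}
\Lambda=-\frac{b+h}{\beta m_c}\,\ln\frac1{1-\beta}+O(\sqrt\eps).
\label{div}
\end{equation}
\end{corollary}

Since the hypotheses are open, the Theorem still applies if we add weak nonlinearities or let $k$ and $b$ depend weakly on the temperature. The pulses, however, cannot be dispensed with.

\begin{proposition}
Replace \eqref{pulse} by a steady feed $\dot m=\eps/T$ and steady heating at the rate $W/T$. For all small $\eps$ the model then has a periodic dripping regime. It attracts all solutions that start in a fixed neighborhood of the state left by detachment.
\end{proposition}

\section{Dynamical analysis}

\emph{Reduction of the phase space.} We first show that a growing droplet forgets everything about its initial state except the mass. We shrink $M$ slightly, keeping $m_c$ and the masses occurring in $\mathcal K$ in its interior.

\begin{lemma}
There is a curve $Z_\eps(m)=Z(m)+O(\eps)$ with $Z_\eps(m+\eps)=G(m,Z_\eps(m),\eps)$, which converges to $Z$ in every $C^j$ norm. There is also $\omega<1$ with the following property. For $p$ in a neighborhood of $\mathcal K$ and $(m_n,z_n)=S^np$ with $m_n\in M$, the deviation $\zeta_n=z_n-Z_\eps(m_n)$ and its first two derivatives with respect to $p$ are bounded by $C\omega^n$.
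\end{lemma}

\begin{proof}
A smooth cutoff in the argument $m$ extends $G$ from the shrunken interval to all $m\in\mathbb R$, with (H1) holding uniformly. The matrix $\partial_zG(m,Z(m),0)$ is a uniform contraction in the norm $|\xi|_m^2=\sum_{n\ge0}|(\partial_zG)^n\xi|^2$, which depends smoothly on $m$. For small $\eps$, therefore, $S$ maps a thin tube around $Z$ into itself and contracts its fibers by a factor $\omega_1<1$.

It follows that the transformation $\tilde Z(m)\mapsto G(m-\eps,\tilde Z(m-\eps),\eps)$ contracts graphs in the tube. It moves $Z$ by $O(\eps)$, so its fixed point is $Z_\eps=Z+O(\eps)$. The $j$-th derivative of a transformed graph is $\partial_zG\,\tilde Z^{(j)}$ plus terms containing only lower derivatives. By induction on $j$, the iterates of $Z$ are bounded in $C^j$ uniformly in $\eps$. The same then holds for $Z_\eps$, and interpolation gives convergence in every $C^j$.

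By compactness, all frozen orbits from a neighborhood of $\mathcal K$ are well inside the tube after a fixed number of periods. This remains true for small $\eps$. From then on $\zeta_{n+1}=\hat G(m_n,\zeta_n)$, where $\hat G(m,0)=0$ and $\|\partial_\zeta\hat G\|\le\omega_1$, so $\zeta_n$ decays geometrically. A derivative of $\zeta_{n+1}$ equals $\partial_\zeta\hat G$ times the same derivative of $\zeta_n$, plus further terms. Each of these is bounded by a multiple of $|\zeta_n|$ or of a lower derivative of $\zeta_n$, because all $m$-derivatives of $\hat G$ vanish at $\zeta=0$. Induction on the order gives the claim for any $\omega\in(\omega_1,1)$.
\end{proof}

No detachment occurs until the mass is close to $m_c$. For any fixed number of initial periods this follows from the definition of $\mathcal U$ and continuity. Afterwards it follows from Lemma 1 and $P<0$. Reaching the vicinity of $m_c$ takes at least $c/\eps$ periods. We can thus choose $\eta_0={\rm e}^{-c_0/\eps}$ so that $\zeta_n$ and its first two derivatives are $O(\eta_0^2)$ in that vicinity. We call a function \emph{negligible} if it is $O({\rm e}^{-c/\eps})$ together with its first two derivatives.

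Near $m_c$, the function $X_\eps(m)=H(m,Z_\eps(m),\eps)$ is increasing and has a simple zero $m_\eps=m_c+O(\eps)$. For a state $p=(m,z)$ define
\begin{equation}
\ell(p)=X_\eps^{-1}(H(p,\eps))-m_\eps,\qquad
y=\frac{\ell(Sp)}{\ell(Sp)-\ell(p)},\qquad
w=\frac{z-Z_\eps(m)}{\eta_0}.
\end{equation}
The function $\ell$ has the sign of $H$ and equals $m-m_\eps$ on the curve $Z_\eps$. For $|w|\le1$, up to negligible functions of $(m,w)$, we therefore have
\begin{equation}
\ell(Sp)-\ell(p)\simeq\eps,\qquad y\simeq(m+\eps-m_\eps)/\eps .
\label{ycoord}
\end{equation}
Thus $(y,w)$ are coordinates, and $\ell$ increases strictly along orbits near $m_c$. The condition $0\le y<1$ is equivalent to $\ell(p)<0\le\ell(Sp)$. It says that the droplet survives the present period and detaches in the next. Each growing droplet consequently visits the section
\[
Q=\{0\le y<1,\ |w|\le1\}
\]
exactly once. Let $F$ be the return map to $Q$, and write $u=\sqrt y$.

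\begin{lemma}
The return map is defined on all of $Q$ and has the form
\begin{equation}
F(y,w)=\big(f(u)+N+A_N(u,w),\;B_N(u,w)\big).
\label{nf}
\end{equation}
Here $N$, the return time in periods, is the unique integer that puts the first component in $[0,1)$. Uniformly for $|u|\le2$,
\begin{equation}
f(0)=-\Delta/\eps+O(1),\qquad f'=\eps^{-1/2}(\kappa+o(1)),\qquad f''=O(1).
\label{fest}
\end{equation}
The return time belongs to the set $\mathcal N$ of the $O(K)$ integers for which $f([0,1])+N$ meets $[-1,2]$. For $N\in\mathcal N$, the functions $A_N$ and $B_N$ are smooth on $|u|\le2$, $|w|\le1$, with $C^2$ norms at most $\eta={\rm e}^{-c/\eps}$.
\end{lemma}

\begin{proof}
Near the grazing point, the Morse lemma with parameters gives $\mathcal E=H-s^2$. The function $s(t;m,z,\eps)$ is smooth, and $\partial_ts=\sqrt{\Omega/2}$ at that point. Detachment occurs at $s=-\sqrt H$. We have $H=\ell\,a_\eps(\ell)$ with $a_\eps$ smooth and $a_\eps(0)\to a$. Hence the detachment time is a smooth function of $\sigma=\sqrt\ell$ and of the state at the start of that period. It extends to negative $\sigma$, and its $\sigma$-derivative at the grazing point tends to $-\sqrt{2a/\Omega}$.

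By (H3) there is no second detachment in that period, and the state at its end is close to $q_c$, so it lies in $\mathcal K$. This state is a smooth function $\Psi_\eps(\sigma,m,z)$, with derivatives bounded uniformly in $\eps$. Let $r_\eps(\sigma)$ be the mass component of $\Psi_\eps(\sigma,m_\eps+\sigma^2,Z_\eps(m_\eps+\sigma^2))$. Then $r_\eps(0)=r_c+O(\eps)$, and $r_\eps'(0)\to\kappa$ by the chain rule.

Now let $p=(u^2,w)$. Up to negligible functions of $(u,w)$, the state $Sp$ lies on $Z_\eps$ and has mass $m_\eps+\eps u^2$. To the same accuracy, $\sigma=u\sqrt{\ell(Sp)-\ell(p)}\simeq\sqrt\eps\,u$. Two periods after $p$ the mass is therefore $r_\eps(\sqrt\eps u)$, up to a negligible term. After $N$ periods it is larger by exactly $(N-2)\eps$. For $N\in\mathcal N$ and $|u|\le2$ this mass is within $O(\sqrt\eps)$ of $m_c$, and Lemma 1 shows that the new $w$ is negligible. Equation \eqref{ycoord} now gives \eqref{nf} with
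\[
f(u)=\frac{r_\eps(\sqrt\eps\,u)-m_\eps}{\eps}-1,
\]
and \eqref{fest} follows. The integer $N$ is unique because $\ell$ increases along the orbit.
\end{proof}

\emph{Stationarity.} We call a curve $w=\gamma(y)$, $0\le y\le2$, \emph{admissible} if $|\gamma|,|\gamma'|,|\gamma''|\le1$. Let $\delta(\gamma,\tilde\gamma)$ be the $C^1$ distance between two such curves. For a Borel function $\psi$ on $Q$ that is integrable along admissible curves, put $\psi_\gamma(y)=\psi(y,\gamma(y))$ and $[\psi]_\gamma=\int_0^1\psi_\gamma\,dy$. The subscript $0$ refers to the curve $w=0$. In the spirit of Ref.~\onlinecite{dl}, we define $\|\psi\|=\|\psi\|_\parallel+\|\psi\|_\perp$ by
\begin{equation}
\|\psi\|_\parallel=\sup_{\gamma,I}\frac{\left|\int_I\psi_\gamma\,dy\right|}{|I|^{1/2}},\qquad
\|\psi\|_\perp=\sup_{\gamma\ne\tilde\gamma,\,I}\frac{\left|\int_I(\psi_\gamma-\psi_{\tilde\gamma})\,dy\right|}{\delta(\gamma,\tilde\gamma)^{1/2}},
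\end{equation}
where $I$ ranges over subintervals of $[0,1)$. Lipschitz functions have finite norm, $\|1\|=1$, and $|[\psi]_\gamma|\le\|\psi\|$.

Let $\rho$ be a function on $[0,1)$, and let $\Var\rho$ be its total variation after extension by zero. Then
\begin{equation}
\left|\int\rho\,\psi_\gamma\right|\le\big(\|\rho\|_{L^1}\Var\rho\big)^{1/2}\|\psi\|_\parallel,\qquad
\left|\int\rho\,(\psi_\gamma-\psi_{\tilde\gamma})\right|\le\delta^{1/2}\Var\rho\;\|\psi\|_\perp .
\label{level}
\end{equation}
To see this, write the positive and negative parts of $\rho$ as integrals of the indicators of their superlevel sets. If such a set consists of $n$ intervals of total length $l$, the square roots of their lengths add up to at most $\sqrt{nl}$. Integration over the levels turns $n$ into $\frac12\Var\rho$ and $l$ into $\|\rho\|_{L^1}$. The Cauchy--Schwarz inequality completes the argument.

We also need the product bounds
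\begin{equation}
\|\phi\psi\|\le C\|\phi\|_{\rm Lip}\|\psi\|,\qquad \|1_{\{y\in I\}}\psi\|\le\|\psi\|,
\label{prod}
\end{equation}
where $\|\phi\|_{\rm Lip}$ includes the supremum of $|\phi|$. The second bound is immediate. For the first, apply \eqref{level} to $\rho=\phi_\gamma1_I$ and to $\rho=(\phi_\gamma-\phi_{\tilde\gamma})1_I$. The latter has $L^1$ norm at most $\delta\|\phi\|_{\rm Lip}$ and variation at most $C\|\phi\|_{\rm Lip}$.

\begin{lemma}
If $[\psi]_0=0$, then $\|\psi\circ F\|\le CK^{-1/2}\|\psi\|$.
\end{lemma}

\begin{proof}
Fix an admissible curve $\gamma$. For $N\in\mathcal N$ and $|u|\le\sqrt2$, let
\[
Y_N(u)=f(u)+N+A_N(u,\gamma(u^2)).
\]
We have $|Y_N'|=(1+o(1))K$ and $Y_N''=O(1)$. The inverse $U_N$ therefore maps $[0,2]$ into $[-C/K,1+C/K]$, with $|U_N'|\le C/K$ and $|U_N''|\le C/K^3$. The image curve $\gamma_N=B_N(U_N,\gamma(U_N^2))$ is admissible and has $C^2$ norm $O(\eta)$. A change of variables gives
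\begin{equation}
\int_I(\psi\circ F)_\gamma\,dy=\sum_{N\in\mathcal N}\int_0^1\rho_N\,\psi_{\gamma_N}\,dy,\qquad
\rho_N=2U_N|U_N'|\,1_{\{U_N\in\sqrt I\}} .
\label{push}
\end{equation}
The densities are nonnegative, and $\sum_N\int\rho_N=|I|$. The factor $2U_N|U_N'|$ is $O(1/K)$ and has derivative $O(1/K^2)$. In particular, $\Var\rho_N\le C/K$.

Call $N$ full if $U_N([0,1))\subset\sqrt I$. The intervals $U_N([0,1))$ partition the range $0\le u<1$, so at most two indices that are not full contribute to \eqref{push}. By \eqref{level}, they contribute at most $C(|I|/K)^{1/2}\|\psi\|_\parallel$.

The number of full indices is at most $CK|\sqrt I|\le CK|I|^{1/2}$. For each of them, split $\rho_N$ into its mean $\bar\rho_N$ and a remainder. The remainder has $L^1$ norm and variation $O(K^{-2})$, so all remainders together contribute at most $CK^{-1}|I|^{1/2}\|\psi\|_\parallel$. Since $[\psi]_0=0$, the means contribute
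\[
\Big|\sum_N\bar\rho_N\big([\psi]_{\gamma_N}-[\psi]_0\big)\Big|\le C|I|\,\eta^{1/2}\|\psi\|_\perp .
\]
Hence $\|\psi\circ F\|_\parallel\le CK^{-1/2}\|\psi\|$.

Next take two curves at distance $\delta$. The corresponding maps $Y_N$ differ by at most $C\eta\delta$ in $C^1$. Because second derivatives are bounded, so do their inverses and the image curves. The endpoints of the support of $\rho_N$ move by at most $C\eta\delta$, and thus $\|\rho_N-\tilde\rho_N\|_{L^1}\le C\eta\delta$. The difference of the two sums \eqref{push} is
\[
\sum_N\int\rho_N(\psi_{\gamma_N}-\psi_{\tilde\gamma_N})+\sum_N\int(\rho_N-\tilde\rho_N)\psi_{\tilde\gamma_N}.
\]
By \eqref{level}, it is bounded by $CK(\eta\delta)^{1/2}\|\psi\|$. As $\eta$ is exponentially small, $K\eta^{1/2}\le K^{-1/2}$.
\end{proof}

Subtracting $[\psi]_0$ from $\psi$ at most doubles the norm. Lemma 3 therefore gives
\[
\|\psi\circ F^n-[\psi\circ F^n]_0\|\le2\theta^n\|\psi\|,\qquad \theta=CK^{-1/2}=O(\eps^{1/4}).
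\]
By the same lemma, the means $[\psi\circ F^n]_0$ and $[\psi\circ F^{n+1}]_0$ differ by at most $C\theta^{n+1}\|\psi\|$. They converge to a limit $\langle\psi\rangle$, and
\begin{equation}
\|\psi\circ F^n-\langle\psi\rangle\|\le C\theta^n\|\psi\|,\qquad
|\langle\psi\rangle-[\psi]_0|\le C\theta\|\psi\| .
\label{gap}
\end{equation}

Let $\nu_n$ be the image under $F^n$ of the measure $dy$ on an admissible curve. Applied to Lipschitz functions, \eqref{gap} shows that $\nu_n$ converges weakly to a probability measure $\nu$ on the closure of $Q$, independent of the curve. Applied to indicators, it gives
\begin{equation}
\nu_n\{y\in I\}\le C|I|^{1/2}.
\label{edge}
\end{equation}
Thus $\nu$ has no atoms and gives no mass to $y=0$ or $y=1$.

The functions $F$ and $N$ can be discontinuous only at points mapped to $y=0$. For every $s>0$, these points are interior to $F^{-1}\{y<s\text{ or }y>1-s\}$. By \eqref{edge}, that set has $\nu_n$-measure at most $C\sqrt s$. The discontinuities are therefore $\nu$-null, and passing to the limit in $F_*\nu_n=\nu_{n+1}$ shows that $\nu$ is invariant. All iterates of $F$ are then continuous $\nu$-almost everywhere. Also, $\langle\psi\rangle=\int\psi\,d\nu$ for bounded, $\nu$-almost everywhere continuous $\psi$ of finite norm. For Lipschitz $\phi$ and $\psi$, Eqs.~\eqref{prod} and \eqref{gap} now yield
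\begin{equation}
\left|\int\phi\cdot(\psi\circ F^n)\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\right|\le C\theta^n\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}.
\end{equation}

We turn to time averages. For Lipschitz $\phi$, let $\tilde\phi=\phi-\langle\phi\rangle$. The same two estimates give, uniformly in $j$,
\begin{equation}
\Big|\big[(\tilde\phi\circ F^j)(\tilde\phi\circ F^{j+n})\big]_\gamma\Big|\le C\|\tilde\phi\cdot(\tilde\phi\circ F^n)\|\le C_\phi\theta^n .
\label{cov}
\end{equation}
The sum of the first $n$ values of $\tilde\phi$ along an orbit thus has second moment $O(n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, the averages converge along the squares $n=i^2$ for almost every point of $\gamma$. Boundedness extends this to all $n$. Using a countable dense set of functions $\phi$, we find that the empirical measures of almost every point of $\gamma$ converge weakly to $\nu$.

By Lemma 1 and \eqref{ycoord}, the first passage to $Q$ maps each line $z={\rm const}$ in $\mathcal K$, piecewise diffeomorphically, into admissible curves. Fubini's theorem then gives the convergence for almost every initial state in $\mathcal K$. Averages in continuous time converge as well, because the integral of a continuous observable over one cycle is a bounded, $\nu$-almost everywhere continuous function on $Q$. This proves (a).

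For the exponents we also need the average of the unbounded function $\phi=-\ln y=\int_0^11_{\{y<s\}}\,ds/s$. Both $\phi$ and $\tilde\phi^2$ have finite norm. The quantity
\[
\big[(1_{\{y<s\}}\circ F^j)(\tilde\phi\circ F^{j+n})\big]_\gamma
\]
is $O(\theta^n)$ by \eqref{prod} and \eqref{gap}. It is also $O(s^{1/4})$, by \eqref{edge} and the Cauchy--Schwarz inequality. Hence it is $O(\theta^{n/2}s^{1/8})$, which is integrable against $ds/s$. Since $[\tilde\phi\circ F^{j+n}]_\gamma=O(\theta^n)$, the covariance in \eqref{cov} is now $O(\theta^{n/2})$. The preceding argument applies, with $\phi\ge0$ replacing boundedness in the passage from the squares to all $n$. For almost every initial state we obtain
\begin{equation}
-\lim_{n\to\infty}\frac1n\sum_{j<n}\ln y_j=\langle-\ln y\rangle=1+O(\theta),\qquad
\lim_{n\to\infty}\frac{\ln y_n}{n}=0 .
\label{logs}
\end{equation}

\emph{Lyapunov spectrum.} Consider an orbit with all $y_n>0$. With $\delta u=\delta y/(2u)$, one step of \eqref{nf} maps a tangent vector to
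\begin{equation}
\delta y'=(f'+\partial_uA_N)\,\delta u+\partial_wA_N\,\delta w,\qquad
\delta w'=\partial_uB_N\,\delta u+\partial_wB_N\,\delta w .
\label{tangent}
\end{equation}
In the cone $|\delta w|\le|\delta y|$ we have $|\delta w|\le2|\delta u|$. Consequently
\[
|\delta y'|=(1+o(1))K|\delta u|\ge(K/3)|\delta y|,\qquad |\delta w'|\le3\eta|\delta u| .
\]
The cone is thus invariant and expanded. A perturbation of the initial mass arrives in this cone, which proves the first statement of (b).

For a vector in the cone with slope $\varsigma=\delta w/\delta y$,
\[
\ln\left|\frac{\delta y'}{\delta y}\right|=-\frac12\ln y+L,\qquad
L=\ln\frac{|f'+\partial_uA_N+2u\,\partial_wA_N\,\varsigma|}{2}=\ln\frac K2+o(1).
\]
By \eqref{tangent}, both $L$ and the new slope are Lipschitz in $\varsigma$ with constant $O(\eta)$. Replace the true slope at step $n$ by the slope that evolves from $\varsigma=0$ at step $n-j$. This changes $L$ by at most $(C\eta)^j$. It also turns $L$ into a bounded, $\nu$-almost everywhere continuous function of the state at step $n-j$, whose averages converge by (a). Letting $j\to\infty$, we see that the averages of $L$ converge to one constant for almost all initial states. With \eqref{logs}, the growth rate per droplet is
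\begin{equation}
\chi=\ln(K/2)+\tfrac12+o(1).
\label{chi}
\end{equation}

For the remaining directions, consider the hyperplane of initial vectors with $\delta y_n=0$. By invariance of the cone, their images satisfy $|\delta y_j|\le|\delta w_j|$ for all $j\le n$. A limit point of these hyperplanes as $n\to\infty$ has this property for all $j$. In \eqref{tangent}, the inequality $|\delta y'|\le|\delta w'|$ forces $|\delta u|\le|\delta w|$, and hence $|\delta w'|\le2\eta|\delta w|$. All singular values of $DF^n$ except the largest are therefore at most $C(2\eta)^n$, and the largest grows at the rate $\chi$.

From \eqref{nf} and \eqref{fest},
\begin{equation}
N=\Delta/\eps-{\rm sgn}(\kappa)\,K\,\big(u+o(1)\big)
\label{N}
\end{equation}
uniformly on $Q$, so $\bar N=\Delta/\eps+O(K)$. By (a), the time taken by $n$ droplets is asymptotic to $n\bar NT$. For fixed $\eps$, the derivative of the dynamics over any part of the $n$-th cycle is $O(1/u_n)$. By \eqref{logs}, this factor does not affect growth rates. Hence $\lambda_1=\chi/(\bar NT)$, which is \eqref{lam} because $\chi\sqrt\eps\to0$. The clock contributes the zero exponent. The other $d$ exponents are at most $\ln(2\eta)/(\bar NT)\le-c$, and $\Lambda\le\lambda_1-dc<0$. This proves (b).

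For (c), let $\phi_0,\dots,\phi_j$ be Lipschitz functions of $y$. Repeated use of \eqref{prod} and \eqref{gap} gives
\[
\int\prod_{i=0}^j\phi_i\circ F^i\,d\nu=\prod_{i=0}^j\int_0^1\phi_i\,dy+O(\theta).
\]
In the limit, successive values of $y$ are thus independent and uniform. Then $u=\sqrt y$ has density $2u$, mean $2/3$ and variance $1/18$. Equation \eqref{N} gives the limit law of $N$ and the value of $\sigma_N$. Substituting $K=(1+o(1))\sqrt{18}\,\sigma_N$ in \eqref{chi} gives \eqref{count}, and the Theorem is proved. \hfill$\Box$

\emph{The model with five variables.} We now prove the Corollary. Choose a compact interval $M\subset(0,\infty)$ with $kx_c/g$ and $(1-\beta)kx_c/g$ in its interior, and put $E=x-x_c$. At frozen mass the equations are linear and damped, so (H1) holds and the periodic response attracts all solutions. Its elongation is $x=mg/k+J\xi_m(t)$, where $\xi_m$ is the periodic response to unit impulses.

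Integrating the equation of motion over a period shows that $\xi_m$ has mean $1/(kT)$, so its maximum $\xi^*(m)$ is positive. The maximum is not attained at the pulse, where the velocity jumps upward. At the maximum we therefore have $\dot\xi_m=0$ and $\ddot\xi_m=-k\xi^*/m<0$. Two such times within a period would have equal oscillator energy, which damping excludes. Thus the maximum is unique and nondegenerate, and
\[
P(m)=mg/k+J\xi^*(m)-x_c
\]
is smooth. For small $J$ we have $P'>0$ on $M$, with a zero at $m_c=kx_c/g+O(J)$. This is (H2), with $\Omega=kJ\xi^*(m_c)/m_c$.

A reset at grazing leaves $r_c=(1-\beta)m_c$, $x=x_0$ and $v=0$. The difference between the ensuing solution and the periodic response is a free damped oscillation. Its energy bounds its amplitude by $|x_0-(1-\beta)x_c|+O(J)$. Hence
\[
x-x_c\le-\beta x_c+|x_0-(1-\beta)x_c|+O(J),
\]
which is negative for small $J$ by \eqref{recover}. This is (H3). Finally, $\dot R=-\alpha m_c\dot v(t_c)=\alpha m_c\Omega\ne0$, which gives (H4) and the stated $\kappa$.

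To find the divergence, note that the logarithm of phase space volume decreases at the rate $(b+h)/m$ between events. The pulse map \eqref{pulse} has determinant one. The reset \eqref{reset} maps the hyperplane $x=x_c$ to $x=x_0$ with determinant $1-\beta-\alpha v$. It preserves the normal velocity $v$, so it multiplies volumes by this same factor. During a cycle the mass runs from $r_c+O(\sqrt\eps)$ to $m_c+O(\eps)$ in steps of $\eps$. The logarithm of the volume changes by
\[
-\frac{T(b+h)}{\eps}\left[\ln\frac{m_c}{r_c}+O(\sqrt\eps)\right].
\]
This change is a bounded, $\nu$-almost everywhere continuous function on $Q$, so its averages converge. Division by $\bar NT$, with $\Delta=\beta m_c$, gives \eqref{div}. \hfill$\Box$

It remains to prove the Proposition. With a steady supply we can use $m$ as the independent variable. Denoting $d/dm$ by a prime, we have
\[
\eps z'=T\,\mathsf L(m)\big(z-Z(m)\big),\qquad Z(m)=\big(mg/k,\;0,\;\Theta_0+W/(Th)\big),
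\]
where the eigenvalues of $\mathsf L(m)$ have negative real parts. A quadratic Lyapunov function depending smoothly on $m$ bounds the propagator from mass $r$ to mass $m$ by $C{\rm e}^{-c(m-r)/\eps}$. We apply this bound first to $z-Z$ and then to
\[
\eps(z'-Z')'=T\mathsf L\,(z'-Z')+T\mathsf L'\,(z-Z)-\eps Z''.
\]
It shows that $z=Z+O(\eps)$ and $z'=Z'+O(\eps)$ outside an initial layer.

Take initial states in a small fixed closed ball around the point with mass $(1-\beta)kx_c/g$, $x=x_0$, $v=0$ and $\Theta=\Theta_0+W/(Th)$. The energy bound used above and \eqref{recover} exclude detachment within the initial layer. The threshold is then reached at $m=kx_c/g+O(\eps)$, transversally, since $x'=g/k+O(\eps)$. The reset returns the state to within $O(\eps)$ of the center of the ball. Near the crossing, the derivatives of $z(m)$ with respect to the initial state and the initial mass are $O(\eps^{-1}{\rm e}^{-c/\eps})$. The droplet-to-droplet map is therefore a contraction of the ball, and its fixed point is the asserted periodic regime. \hfill$\Box$

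\section{Summary}

We have proved that stationary, deterministic chaos occurs in every pulsed dripping model satisfying (H1)--(H4), once the feeding is slow enough. The chaos fills a whole interval of feed rates, persists under changes of the equations, and is described by a single measure for almost all initial states in the operating region. A model with five variables has the positive first exponent, vanishing second exponent and negative divergence that were inferred from data in Ref.~\onlinecite{kpg}. The analysis also identifies a cause, namely the square-root law of a barely supercritical swing acting through the remnant mass. The same model drips periodically under a slow steady supply, so in this regime the resemblance to a faucet does not account for the chaos.

The result has limits. We have not estimated $\eps_0$, and we have not shown that a particular apparatus satisfies the hypotheses. Forced dripping with one droplet per pulse\cite{kpg2} lies outside the slow regime. Nor do we reproduce the reported value $3.2\,{\rm s^{-1}}$. At a pulse frequency of $3\,{\rm Hz}$ it corresponds to $\lambda_1T\approx1.1$, whereas \eqref{lam} makes $\lambda_1T$ small when a droplet takes many pulses to form.

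The mechanism can be tested directly. At a fixed laser pulse and decreasing feed, the number of pulses per droplet should have a mean proportional to $\eps^{-1}$, a spread proportional to $\eps^{-1/2}$, and a linear, ramp-shaped histogram. Equation \eqref{count} then gives the largest exponent from these counts, without a phase space reconstruction. For applications, the theory predicts that slower feeding reduces the scatter of the mass supplied per droplet, $\eps\sigma_N\approx|\kappa|\sqrt{\eps/18}$, although the process does not become periodic.

\end{document}
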